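\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf X}
\newcommand{\bV}{\mathbf V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sd}{\mathsf d}
\newcommand{\sv}{\mathsf c}

\title{Interacting diffusions and trees of excursions:\\
two-sided comparison and sharpness of the extinction criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

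\begin{document}
\maketitle

\begin{abstract}
Hutzenthaler (2012) bounded the total mass of a system of locally regulated diffusions by that of a forest of excursions. We prove a comparison which holds for the whole space-time configuration and which, for a large class of nonlinear variances, needs only a subadditive drift. We also bound the error of the comparison by the largest entry of the migration matrix. The associated extinction criterion is extended to arbitrary variances and is shown to be sharp: if it fails, then the system survives under every sufficiently transient migration. For logistic branching on $\Z^d$, the critical capacity exceeds its mean field value by a term of exact order $1/d$ as $d\to\infty$.
\end{abstract}

\section{Introduction}

A population living on a countable set $G$ of islands is often modelled by the system
\begin{equation}\label{eq:X}
dX_t(i)=\Big[\sum_{j\in G}X_t(j)m(j,i)-X_t(i)+\mu(X_t(i))\Big]dt+\sigma(X_t(i))\,dB_t(i),\quad i\in G,
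\end{equation}
with independent Brownian motions $B(i)$. Mass leaves each island at unit rate and is redistributed by the matrix $m$. The functions $\mu$ and $\sigma^2$ are the mean and the variance of local growth. The standard example is logistic branching, where $\mu(y)=\gamma y(K-y)$ and $\sigma^2(y)=2\beta y$.

If individuals compete, then an emigrant does best on an empty island. In the \emph{virgin island model} every emigrant finds one. Each island then carries an excursion from zero of
\begin{equation}\label{eq:Y}
dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dB_t,\qquad b(y):=\mu(y)-y,
\end{equation}
and the islands form a branching process. We ask in what sense this model dominates \eqref{eq:X}, and how much is lost by the domination.

We first recall what is known. Etheridge (2004) proved survival of logistic branching on $\Z^d$ for large $K$. Hutzenthaler and Wakolbinger (2007) proved local extinction for concave $\mu$ under the condition
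\begin{equation}\label{eq:R}
R:=\int_I\frac{2y}{\sigma^2(y)}\exp\Big(\int_0^y\frac{2b(z)}{\sigma^2(z)}\,dz\Big)dy\le1,
\end{equation}
where $I$ is the state space of $Y$. Hutzenthaler (2009) constructed the virgin island model and showed that it dies out exactly if $R\le1$. The main theorem of Hutzenthaler (2012) states that its total mass dominates $|X_t|:=\sum_iX_t(i)$ in three situations:
\begin{itemize}
\item in an increasing concave order, if $\mu$ is concave and $\sigma^2$ is superadditive;
\item in an increasing convex order, if $\mu$ is concave and $\sigma^2$ is subadditive;
\item in the usual stochastic order, if $\mu$ is subadditive and $\sigma^2$ is additive.
\end{itemize}
In the first and the third situation, $R\le 1$ therefore implies global extinction. The same paper proves, for linear $\sigma^2$, that the system with uniform migration on $N$ islands converges to the virgin island model. Dawson and Greven (2014) treat Wright--Fisher diffusions. Hutzenthaler and Pieper (2020) allow general smooth coefficients on $[0,1]$ and nonlinear migration. These limit theorems concern the complete graph and give no rate. For recent work on the related McKean--Vlasov equation see Chen, Ji and Zhou (2026).

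We improve the comparison theorem in three directions. First, Theorem~\ref{thm:comp} compares the full configurations and not only their total masses. In all three orders, subadditivity of $\mu$ suffices as soon as $\sigma$ satisfies the triangle inequalities \eqref{eq:T}. The first and the third assertion above are special cases of this theorem. For the second, see Remark~\ref{r:gap}.

Secondly, Theorem~\ref{thm:rate} bounds the difference between the two models by a multiple of $\sup_{i,j}m(j,i)$. This gives convergence to the virgin island model on arbitrary graphs, with rate $1/N$ for the $N$-island model.

Thirdly, we determine the scope of the criterion \eqref{eq:R}. It implies global extinction for every $\sigma^2$ if the growth rate $\mu(y)/y$ is non-increasing. If it fails, then the system survives whenever a collision number of $m$ is small (Theorem~\ref{thm:ext}). For logistic branching with nearest neighbour migration on $\Z^d$, the critical capacity satisfies
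\begin{equation}\label{eq:Kc}
\bar K+\frac cd\le K_c\le\bar K+\frac Cd\qquad\text{for all large }d,
\end{equation}
where $\bar K$ is the capacity at which $R=1$. As far as we know, neither $K_c>\bar K$ nor $K_c\to\bar K$ has been proved before.

Here is the idea of the comparison. Earlier proofs, which follow Cox, Fleischmann and Greven (1996), propagate concavity or convexity in the mass of a single island. This is where concavity of $\mu$ enters. We represent one island as the sum of two \emph{correlated} subfamilies whose variances are those of two separate islands. The generators then differ only by first derivatives and by a mixed derivative. The sign of a mixed derivative is propagated by monotonicity alone, and its size is propagated by an $L^1$-estimate. Comparing expectations through covariances and mixed derivatives goes back to Slepian (1962).

The bounds \eqref{eq:Kc} are an analog of the mean field asymptotics of the contact process. There Holley and Liggett (1981) and Griffeath (1983) bounded the critical value in terms of a return probability, by second moment calculations for linear systems. Our survival proof uses instead a Lyapunov function modelled on the variational formula for the capacity of a set. Corrections to the mean field threshold of a logistic model in continuous space are studied by Finkelshtein (2022) within a first-order perturbation expansion.

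\section{The virgin island model}

We work under the hypotheses of Hutzenthaler (2012).

\begin{assumption}\label{a:coef}
Either $I=[0,\infty)$ or $I=[0,|I|]$ with $0<|I|<\infty$. The functions $\mu\colon I\to\R$ and $\sigma^2\colon I\to[0,\infty)$ are locally Lipschitz and vanish at $0$, and $\sigma^2>0$ on $(0,|I|)$. If $I$ is bounded, then $\mu(|I|)\le0=\sigma^2(|I|)$. For some $L\ge 0$ we have $\mu(y)-\mu(x)\le L(y-x)$ for $x\le y$, and $\sigma^2(y)\le L(y+y^2)$. Finally, $y/\sigma^2(y)$ is integrable near $0$, and $R<\infty$.
\end{assumption}

\begin{assumption}\label{a:mig}
The set $G$ is countable, $m\ge0$, and all row sums of $m$ are at most $1$. If $I$ is bounded, the same holds for the column sums. The initial state $X_0=x\in I^G$ satisfies $|x|<\infty$.
\end{assumption}

The condition on the column sums keeps $X$ in $I^G$. Random initial states are covered by conditioning. We write $(xm)(i)=\sum_jx_jm(j,i)$ and $(mf)(j)=\sum_im(j,i)f(i)$.

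Equation \eqref{eq:X} has a pathwise unique strong solution with continuous paths in $\ell^1(G)$, and this solution is non-decreasing in $\mu$. If $m$ and $x$ are restricted to finite sets $G_0\uparrow G$, the corresponding solutions increase to $X$. For these facts see Proposition 2.1, its proof and Lemma 3.3 in Hutzenthaler and Wakolbinger (2007), and Section 3 of Hutzenthaler (2012).

The generator, the scale density and the speed measure of $Y$ are
\[
\cL f=\tfrac12\sigma^2f''+bf',\qquad
s(y)=\exp\Big(-\int_0^y\frac{2b(z)}{\sigma^2(z)}dz\Big),\qquad
\nu(dy)=\frac{2\,dy}{\sigma^2(y)s(y)},
\]
so that $R=\int y\,\nu(dy)$. We use the excursion measure of Pitman and Yor (1982) in the following form. There is a $\sigma$-finite measure $Q$ on continuous paths starting at $0$ such that
\begin{equation}\label{eq:Q}
\lim_{y\downarrow0}\frac1y\,\E^y F(Y)=\int F\,dQ
\end{equation}
for every bounded $F$ which is continuous under locally uniform convergence and vanishes on $\{\sup_t\eta_t<\delta\}$ for some $\delta>0$. This is Theorem 1 of Hutzenthaler (2009), since $s(0)=1$. For bounded $I$ see Section 1.2 of Hutzenthaler and Pieper (2020).

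We attach a location to each virgin island. An island is a triple $(i,r,\eta)$ consisting of a location $i\in G$, a birth time $r$ and a path $\eta$. Its mass at time $t\ge r$ is $\eta_{t-r}$. Generation $0$ consists of the islands $(i,0,Y^i)$, $i\in G$, where the $Y^i$ are independent solutions of \eqref{eq:Y} with $Y_0^i=x_i$. Given a generation, each of its islands $(j,r,\eta)$ independently produces a Poisson process of daughters $(i,t,\psi)$ with intensity
\[
m(j,i)\,\eta_{t-r}\,\mathbf 1_{t\ge r}\,dt\,Q(d\psi),\qquad i\in G.
\]
Islands at the same location do not interact. The state at time $t$ is
\[
\xi_t:=\sum_{(i,r,\eta)\colon r\le t}\delta_{(i,\eta_{t-r})}.
\]
If $m$ is stochastic and locations are ignored, this is the usual virgin island model, whose law does not depend on $m$. If $m$ is substochastic, it is a subforest of that model.

\section{Main results}

Fix times $0<t_1\le\dots\le t_n=T$ and functions $g_1,\dots,g_n\colon G\times I\to[0,\infty)$. We require that each $g_k(i,\cdot)$ is non-decreasing, concave and zero at $0$, and is Lipschitz uniformly in $i$. We compare the vectors
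\[
\bX:=\Big(\sum_{i\in G}g_k(i,X_{t_k}(i))\Big)_{k\le n}
\qquad\text{and}\qquad
\bV:=\big(\langle\xi_{t_k},g_k\rangle\big)_{k\le n}.
\]
The choice $g_k(i,y)=y$ gives the total mass. Other choices give the mass in a region, or a smoothed count of the islands above a given size.

A function $F$ on $[0,\infty)^n$ is \emph{directionally convex} if all second differences
\[
F(z+\delta e_k+\delta'e_l)-F(z+\delta e_k)-F(z+\delta'e_l)+F(z),\qquad\delta,\delta'\ge0,\quad k,l\le n,
\]
are non-negative. It is \emph{directionally concave} if $-F$ is directionally convex. The triangle inequalities mentioned in the introduction are
\begin{equation}\label{eq:T}
|\sigma(x)-\sigma(y)|\le\sigma(x+y)\le\sigma(x)+\sigma(y)\qquad\text{for }x,y,x+y\in I.
\end{equation}
They hold if $\sigma$ is non-decreasing and $\sigma(y)/y$ is non-increasing. They also hold for the Wright--Fisher variance $\sigma^2(y)=y(1-y)$.

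\begin{theorem}\label{thm:comp}
Assume \ref{a:coef} and \ref{a:mig}. Let $\mu$ be subadditive and let $F\colon[0,\infty)^n\to\R$ be measurable and non-decreasing. Then
\[
\E F(\bX)\le\E F(\bV)
\]
in each of the following cases.
\begin{itemize}
\item[(a)] $\sigma^2$ is superadditive, $F$ is directionally concave, and either \eqref{eq:T} holds or $\mu$ is concave.
\item[(b)] $\sigma^2$ is subadditive, \eqref{eq:T} holds, and $F$ is directionally convex and of polynomial growth.
\item[(c)] $\sigma^2$ is additive.
\end{itemize}
\end{theorem}

In cases (a) and (c) we necessarily have $I=[0,\infty)$. An example for (a) which is new even for the total mass is the Ricker drift $\mu(y)=y(re^{-y}-r')$ with $\sigma^2(y)=\beta y+\beta'y^2$, all constants being positive.

\begin{remark}\label{r:gap}
Hutzenthaler (2012) states the convex comparison of total masses for concave $\mu$, without \eqref{eq:T} and without a growth condition. The proof uses that the semigroup of $Y$ then preserves non-decreasing convex functions (Section 5.1 there). On $I=[0,\infty)$ this fails unless $\mu$ is linear. Indeed, $y\mapsto\E^yY_t$ is concave by Lemma~\ref{l:concave}, and if it is affine for all $t$, then differentiation at $t=0$ shows that $\mu$ is linear. Case (b) proves the assertion, for test functions of polynomial growth, whenever $\sigma^2$ is non-decreasing and in the Wright--Fisher case. We do not know whether \eqref{eq:T} can be dropped from (b) for concave $\mu$.
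\end{remark}

The next result bounds the error of the comparison.

\begin{theorem}\label{thm:rate}
Assume \ref{a:coef}, \ref{a:mig} and \eqref{eq:T}, and let $\mu$ be subadditive. Suppose that there is a constant $\Lambda$ such that
\begin{equation}\label{eq:defect}
|f(x+y)-f(x)-f(y)|\le\Lambda xy\qquad\text{for }x,y,x+y\in I
\end{equation}
for $f=\mu$, for $f=\sigma^2$ and for all $f=g_k(i,\cdot)$. Let $F\in C^2([0,\infty)^n)$ have bounded first and second derivatives. Then
\[
|\E F(\bV)-\E F(\bX)|\le C\int_0^T\E\sum_{i,j\in G}X_t(j)m(j,i)X_t(i)\,dt
\le C'\,(|x|+|x|^2)\sup_{i,j}m(j,i).
\]
The constants depend only on $T,n,L,\Lambda,F$ and the Lipschitz constants of the $g_k$.
\end{theorem}

Condition \eqref{eq:defect} holds if $f(0)=0$ and $f'$ is Lipschitz. If $m$ is stochastic and the $g_k$ do not depend on the location, then the law of $\bV$ does not depend on $m$. So the finite-dimensional distributions converge to those of the virgin island model along any sequence of stochastic matrices with $\sup m\to0$. The rate is $1/N$ on $N$ islands and $1/d$ on $\Z^d$. Unlike Hutzenthaler and Pieper (2020), we do not treat nonlinear migration or convergence in path space. Theorems~\ref{thm:comp} and \ref{thm:rate} are proved in Section~\ref{s:comp}.

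We say that the system \emph{dies out} if $|X_t|\to0$ almost surely for every $x$ of finite mass. It \emph{survives} if $\P(\liminf_t|X_t|>0)>0$ for every such $x\ne0$. For stochastic $m$ define the \emph{collision number}
\[
\Gamma(m):=\inf\Big\{\sup_iH(i,i)\colon H\text{ is a bounded symmetric matrix with }H\ge0,\ H\ge m+mH\Big\},
\]
where the inequalities are entrywise and $\inf\emptyset=\infty$. If $m$ is symmetric, the choice $H=\sum_{k\ge1}m^k$ gives
\begin{equation}\label{eq:green}
\Gamma(m)\le\sup_i\sum_{k\ge1}m^k(i,i).
\end{equation}
For general $m$ one may take $H=\mathsf G\mathsf G^{\top}-\mathrm{Id}$ with $\mathsf G=\sum_{k\ge0}m^k$, provided that this matrix is bounded. Every admissible $H$ satisfies $H(j,j)\ge\sum_im(j,i)H(j,i)\ge\sum_im(j,i)^2$. Hence $\Gamma(m)>0$ and
\[
\Gamma(m)\ge q(m):=\inf_j\sum_im(j,i)^2.
\]

\begin{theorem}\label{thm:ext}
Assume \ref{a:coef} and \ref{a:mig} with $I=[0,\infty)$.
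\begin{itemize}
\item[(i)] If $\mu(y)/y$ is non-increasing and $R\le1$, then the system dies out.
\item[(ii)] If $R>1$, then there is an $\eps>0$, depending only on $\mu$ and $\sigma^2$, such that the system survives for every stochastic $m$ with $\Gamma(m)<\eps$.
\end{itemize}
\end{theorem}

Part (i) covers every concave $\mu$ and needs no additivity property of $\sigma^2$. For simple random walk on $\Z^d$, the right-hand side of \eqref{eq:green} is $O(1/d)$ (Montroll 1956). On the $D$-regular tree it equals $1/(D-2)$. So if $\mu(y)/y$ is non-increasing, then $R\le1$ is necessary and sufficient for extinction under all migration matrices. Part (ii) gives no information for recurrent symmetric migration.

For logistic branching we have
\begin{equation}\label{eq:RK}
R=R(K)=\int_0^\infty\exp\Big((\gamma K-1)y-\frac{\gamma\beta}2y^2\Big)dy.
\end{equation}
Let $\bar K>0$ be the solution of $R(\bar K)=1$.

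\begin{theorem}\label{thm:log}
Let $\mu(y)=\gamma y(K-y)$ and $\sigma^2(y)=2\beta y$ with $\beta,\gamma,K>0$. There are constants $c,C\in(0,\infty)$, depending only on $\beta$ and $\gamma$, such that the following holds for every stochastic matrix $m$.
\begin{itemize}
\item[(i)] If $K\le\bar K+c\,q(m)$, then the system dies out.
\item[(ii)] If $C\,\Gamma(m)\le1$ and $K\ge\bar K+C\,\Gamma(m)$, then the system survives.
\end{itemize}
\end{theorem}

Both theorems are proved in Section~\ref{s:ext}. Let $K_c$ be the supremum of the capacities for which the system dies out. Theorem~\ref{thm:log} and \eqref{eq:green} have the following immediate consequence.

\begin{corollary}
We have $K_c>\bar K$ for every translation invariant stochastic matrix on a countable group. For simple random walk on $\Z^d$, the difference $K_c-\bar K$ is of exact order $1/d$ as $d\to\infty$. On the $D$-regular tree it is of exact order $1/D$ as $D\to\infty$.
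\end{corollary}

\section{Convergence of a discretization}\label{s:conv}

\subsection{Outline}

We separate reproduction and migration in time. In this section $G$ is finite, and Assumptions \ref{a:coef} and \ref{a:mig} are in force. Choose a grid $0=s_0<\dots<s_{l_*}=T$ which contains $t_1,\dots,t_n$. Put $h_l=s_l-s_{l-1}$ and suppose that $h:=\max_lh_l\le1$.

The process $X^h$ starts in $x$. Between grid points its coordinates solve \eqref{eq:Y}, driven by the Brownian motions $B(i)$. At grid points it jumps to
\[
X^h_{s_l}(i)=\min\big\{X^h_{s_l-}(i)+h_l(X^h_{s_l-}m)(i),\ |I|\big\}.
\]
Let $W^h$ be the total mass removed by the minimum. It vanishes if $I=[0,\infty)$.

The process $\xi^h$ is a finite list of islands, each given by a location and a mass. It starts from $((i,x_i))_{i\in G}$. Between grid points the masses follow independent copies of $Y$. At time $s_l$ every island $(j,y)$ keeps its mass and founds new islands $(i,h_lm(j,i)y)$, $i\in G$. Let $V_t^h(j)$ be the total mass of $\xi^h_t$ at location $j$.

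Both processes are right-continuous. Define $\bX^h$ and $\bV^h$ from them in the same way as $\bX$ and $\bV$. We show here that these vectors converge to $\bX$ and $\bV$. In Section~\ref{s:comp} we compare them for fixed $h$.

\subsection{Preliminaries}

Solutions $Y^y$ of \eqref{eq:Y} driven by the same Brownian motion are ordered. Taking expectations gives
\begin{equation}\label{eq:L1}
\E\big[Y_t^{y'}-Y_t^y\big]\le e^{(L-1)t}(y'-y),\qquad y\le y'.
\end{equation}

Let $Z$ be the total mass of any of the processes $Y$, $X$, $X^h$, $\xi^h$. Its drift is at most $LZ$, its quadratic variation has rate at most $L(Z+Z^2)$, and a jump at time $s_l$ multiplies it by at most $1+h_l$. The inequalities of Burkholder and Gronwall yield
\begin{equation}\label{eq:mom}
\sup_h\E\sup_{t\le T}Z_t^p<\infty\quad(p\ge1),\qquad\sup_{t\le T}\E|X_t|^2\le C_{L,T}(|x|+|x|^2).
\end{equation}
For $y\le N$ we have $|b(y)|+\sigma^2(y)\le C_Ny$. Hence, for $s_{l-1}\le r<s_l$,
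\begin{equation}\label{eq:incr}
\E\Big[\big|V^h_{s_l-}(j)-V^h_r(j)\big|\,;\ \sup_{t<s_l}|V^h_t|\le N\Big]\le C_N\sqrt h,
\end{equation}
and the same holds for $X^h$.

Let $\cD$ be the set of $f\in C^1([0,\infty))\cap C^2((0,\infty))$ with $f(0)=0$ for which $\cL f$ extends to a locally Lipschitz function on $[0,\infty)$ vanishing at $0$. For such $f$ we have $|f''(y)|\le Cy/\sigma^2(y)$ near $0$, and this bound is integrable. Cutting off $f''$ near $0$ gives $C^2$-functions $f_k$ with $f_k'\to f'$ and $\cL f_k\to\cL f$ locally uniformly. So It\^o's formula applies to $f$. The same holds for functions on $[0,\delta]$ up to the hitting time of $\delta$.

\subsection{Convergence of the discretized system}

\begin{lemma}\label{l:Xh}
As $h\to0$, we have $\sup_{t\le T}\E|X_t^h-X_t|^p\to0$ for all $p\ge1$, and $\E W^h\to0$.
\end{lemma}

\begin{proof}
Put
\[
J_t=\int_0^tX_r^hm\,dr-\sum_{s_l\le t}h_lX^h_{s_l-}m,\qquad D=X^h+J-X.
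\]
Let $\tau_N$ be the first time at which $|X|+|X^h|>N$. By \eqref{eq:incr}, $\E\sup_{t\le T\wedge\tau_N}|J_t|\to0$.

Fix $\eps>0$. As in Yamada and Watanabe (1971), choose an even function $\varphi\in C^2(\R)$ which vanishes on some interval $[-a,a]$ and satisfies
\[
|u|-\eps\le\varphi(u)\le|u|,\qquad|\varphi'|\le1,\qquad0\le\varphi''(u)\le\eps/|u|.
\]
Let $\tau$ be the minimum of $\tau_N$ and the first time at which $|J|>a/2$. For $hN<a/2$ we have $|J|\le a$ up to and including time $\tau$.

The process $D(i)$ jumps only when mass is removed at $i$. Such a jump is downwards and ends at a value at least $J(i)\ge-a$, so it does not increase $\varphi(D(i))$. Moreover $(\sigma(y)-\sigma(y'))^2\le C_N|y-y'|$ for $y,y'\le N$. It\^o's formula therefore gives
\[
\E|D_{t\wedge\tau}|\le C_N\int_0^t\E|D_{r\wedge\tau}|\,dr+C_N\eps+C_N(1+\|\varphi''\|_\infty)\,\E\sup_{r\le T\wedge\tau_N}|J_r|.
\]
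Apply Gronwall's inequality and let $h\to0$, $\eps\to0$ and $N\to\infty$ in this order. Together with \eqref{eq:mom}, this proves the first assertion.

If $I$ is bounded, then
\[
\E W^h=|x|-\E|X_T^h|+\E\int_0^T\sum_ib(X^h_t(i))\,dt+\sum_lh_l\,\E|X^h_{s_l-}m|.
\]
The right-hand side converges to the corresponding expression for $X$, which is zero by \eqref{eq:X}.
\end{proof}

\subsection{Convergence of the discretized forest}

Fix $\lambda\in[0,\infty)^n$. By the \emph{contribution} of an island we mean the part of $\lambda\cdot\bV$ which is due to this island and its descendants. For an island $(i,t,\eta)$, write $\exp(-A_{t,i}(\eta))$ for the expectation of $\exp(-\text{contribution})$. Define
\[
\kappa_t(i):=\int\big(1-e^{-A_{t,i}}\big)\,dQ,\qquad u_t(i,y):=-\log\E^ye^{-A_{t,i}(Y)}.
\]
The exponential formula for Poisson processes gives
\begin{equation}\label{eq:A}
A_{t,i}(\eta)=\sum_{k\colon t_k\ge t}\lambda_kg_k(i,\eta_{t_k-t})+\int_t^T\eta_{r-t}\,(m\kappa_r)(i)\,dr,
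\end{equation}
and $\E e^{-\lambda\cdot\bV}=\exp(-\langle\xi_0,u_0\rangle)$.

By \eqref{eq:L1} and \eqref{eq:Q}, $\int\eta_t\,Q(d\eta)\le e^{(L-1)t}$. Summing over generations, we see that the family of an island has mean mass at most $e^{Lt}$ at age $t$ under $Q$, and at most $ye^{Lt}$ under $\P^y$. Hence $0\le\kappa\le C$ and $0\le u_t(i,y)\le Cy$.

\begin{lemma}\label{l:kappa}
Let $r\in[0,T]\setminus\{t_1,\dots,t_n\}$. Then $u_t(i,y)/y\to\kappa_r(i)$ as $(t,y)\to(r,0)$ with $y>0$.
\end{lemma}

\begin{proof}
Since $u_t(i,y)\le Cy$, it suffices to consider $y^{-1}\E^y[1-e^{-A_{t,i}(Y)}]$. Let $\chi_\delta(\eta)\in[0,1]$ be a continuous function of $\sup_{[0,T]}\eta$ which equals $0$ below $\delta/2$ and $1$ above $\delta$. By \eqref{eq:Q}, the finite measures $y^{-1}\chi_\delta\,d\P^y$ converge weakly to $\chi_\delta\,dQ$. By \eqref{eq:A}, the map $(t,\eta)\mapsto A_{t,i}(\eta)$ is continuous at all points with $t=r$. Therefore
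\[
y^{-1}\E^y\big[\chi_\delta(Y)(1-e^{-A_{t,i}(Y)})\big]\longrightarrow\int\chi_\delta\,(1-e^{-A_{r,i}})\,dQ.
\]
The limit tends to $\kappa_r(i)$ as $\delta\to0$.

It remains to control the paths which stay below $\delta$. Let $\tau_\delta$ be the hitting time of $\delta$. The function $f(y)=\int_0^ys(z)\int_z^\delta v\,\nu(dv)\,dz$ satisfies $\cL f(y)=-y$ on $[0,\delta]$. Hence, for $y<\delta$,
\[
\E^y\int_0^{\tau_\delta}Y_t\,dt\le f(y)\le y\rho(\delta),\qquad\rho(\delta):=\sup_{[0,\delta]}s\cdot\int_0^\delta v\,\nu(dv)\xrightarrow{\delta\to0}0.
\]
The function $t\mapsto e^{-Lt}\E^y[Y_t;\tau_\delta>t]$ is non-increasing, so $\E^y[Y_t;\tau_\delta>t]\le e^{Lt}t^{-1}y\rho(\delta)$. For $t$ close to $r$, the positive numbers $t_k-t$ are bounded away from zero. Thus $y^{-1}\E^y[(1-\chi_\delta(Y))A_{t,i}(Y)]\le C_r\,\rho(\delta)$, which completes the proof.
\end{proof}

\begin{lemma}\label{l:Vh}
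The vector $\bV^h$ converges in distribution to $\bV$ as $h\to0$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
\Xi_l&=\sum_{t_k<s_l}\lambda_k\bV^h_k+\langle\xi^h_{s_l},u_{s_l}\rangle,\\
\Xi_l'&=\sum_{t_k<s_l}\lambda_k\bV^h_k+\langle\xi^h_{s_l-},u_{s_l}\rangle+\int_{s_{l-1}}^{s_l}\sum_jV_r^h(j)(m\kappa_r)(j)\,dr.
\end{align*}
Then $e^{-\Xi_0}=\E e^{-\lambda\cdot\bV}$ and $\Xi_{l_*}=\lambda\cdot\bV^h$. By \eqref{eq:A}, the Markov property of $Y$ and the independence of the islands, the conditional expectation of $e^{-\Xi_l'}$ given the past up to time $s_{l-1}$ is $e^{-\Xi_{l-1}}$.

Let $l_N$ be the first $l$ for which $\sup_{t\le s_l}|V_t^h|>N$. Telescoping up to $l_N\wedge l_*$ gives
\[
\big|\E e^{-\lambda\cdot\bV^h}-\E e^{-\lambda\cdot\bV}\big|\le2\,\P(l_N\le l_*)+\sum_l\E\big[|\Xi_l-\Xi_l'|\,;\ l_N>l\big].
\]
The difference $\langle\xi^h_{s_l}-\xi^h_{s_l-},u_{s_l}\rangle$ is the sum of $u_{s_l}(i,h_lm(j,i)y)$ over all $i\in G$ and all islands $(j,y)$ of $\xi^h_{s_l-}$. So on $\{l_N>l\}$ we have
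\[
|\Xi_l-\Xi_l'|\le\int_{s_{l-1}}^{s_l}\Big(N\eps_h(r)+C\sum_j\big|V^h_{s_l-}(j)-V^h_r(j)\big|\Big)dr,
\]
where $\eps_h(r):=\max_i\sup_{0<y\le hN}|u_{s_l}(i,y)/y-\kappa_r(i)|$ for $r\in[s_{l-1},s_l)$. The functions $\eps_h$ are uniformly bounded, and they tend to zero almost everywhere by Lemma~\ref{l:kappa}. The second term is controlled by \eqref{eq:incr}. Now let $h\to0$ and then $N\to\infty$, using \eqref{eq:mom}. This proves convergence of the Laplace transforms.
\end{proof}

\section{Comparison with the virgin island model}\label{s:comp}

Assumptions \ref{a:coef} and \ref{a:mig} are in force throughout this section.

\subsection{Preservation of concavity}

The following lemma is needed only in case (a) of Theorem~\ref{thm:comp}, and only when \eqref{eq:T} fails. It is essentially Lemma 6.1 of Hutzenthaler and Wakolbinger (2007). We include a short proof, which adapts the three-path coupling of Hobson (1998).

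\begin{lemma}\label{l:concave}
Let $I=[0,\infty)$ and let $\mu$ be concave. If $f$ is continuous, non-decreasing and concave, then so is $y\mapsto\E^yf(Y_t)$.
\end{lemma}

\begin{proof}
Continuity and monotonicity follow from \eqref{eq:L1} and \eqref{eq:mom}. We may assume that $b$ is globally Lipschitz. Otherwise continue $b$ linearly beyond $N$ and let $N\to\infty$.

Let $Y^1,Y^2,Y^3$ be independent solutions of \eqref{eq:Y} starting in $y_1<y_2<y_3$. Let $\tau$ be the minimum of $t$ and the first time at which two of them meet. The processes $U^k_r:=\E^{Y^k_r}f(Y_{t-r})$ are continuous martingales. Put
\[
\Delta=(Y^3-Y^2)U^1+(Y^2-Y^1)U^3-(Y^3-Y^1)U^2.
\]
Before $\tau$, let $\varrho$ be the slope of the chord of $b$ between $Y^1$ and $Y^3$, and let $\vartheta\ge0$ be the height of $b(Y^2)$ above this chord. By independence, $\Delta$ has drift
\[
\varrho\Delta+\vartheta\,(U^3-U^1)\ge\varrho\Delta.
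\]
As $\varrho$ is bounded, $\Delta_0\le\E[\Delta_\tau\exp(-\int_0^\tau\varrho\,dr)]$. At a meeting time we have $\Delta=0$. At time $t$ we have $\Delta\le0$, because $f$ is concave. Hence $\Delta_0\le0$, which is the asserted concavity.
\end{proof}

\subsection{Decomposition of an island into two correlated subfamilies}

On the set $\mathbb D=\{(x,y)\colon x,y\ge0,\ x+y\in I\}$ define
\[
\sd(x,y)=\mu(x)+\mu(y)-\mu(x+y),\qquad\sv(x,y)=\tfrac12\big(\sigma^2(x+y)-\sigma^2(x)-\sigma^2(y)\big).
\]
Condition \eqref{eq:T} is equivalent to $|\sv(x,y)|\le\sigma(x)\sigma(y)$.

Let $\Psi\colon I^2\to\R$ be continuous and of polynomial growth, with $\Psi(y,0)=\Psi(0,y)$ for all $y$. For independent solutions $Y^x$ and $\tilde Y^y$ of \eqref{eq:Y} put
\[
\Psi_t(x,y)=\E\Psi(Y^x_t,\tilde Y^y_t),\qquad D_t(x,y)=\Psi_t(x,y)-\Psi_t(x+y,0).
\]
A \emph{mixed difference} of $\Psi$ is a second difference with one step $\delta\ge0$ in the first variable and one step $\delta'\ge0$ in the second.

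\begin{lemma}\label{l:split}
Let $\mu$ be subadditive.
\begin{itemize}
\item[(i)] Let $\Psi$ be non-decreasing and let $D_0\ge0$ on $\mathbb D$. Then $D_t\ge0$ on $\mathbb D$ under each of the following conditions:
\begin{itemize}
\item[(1)] \eqref{eq:T} holds, $\sv\ge0$, and all mixed differences of $\Psi$ are non-positive;
\item[(2)] \eqref{eq:T} holds, $\sv\le0$, and all mixed differences of $\Psi$ are non-negative;
\item[(3)] $\sv\equiv0$;
\item[(4)] $\mu$ is concave, $\sv\ge0$, and $\Psi$ is concave in each variable.
\end{itemize}
\item[(ii)] Assume \eqref{eq:T}, and \eqref{eq:defect} for $\mu$ and $\sigma^2$. Suppose that $\Psi$ is $A_1$-Lipschitz in each variable, that its mixed differences are bounded by $A_1\delta\delta'$, and that $|D_0(x,y)|\le A_2xy$. Then
\[
|D_t(x,y)|\le e^{(4L+\Lambda)t}(A_2+2\Lambda A_1t)\,xy.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:L1} and \eqref{eq:mom}, $\Psi_t(x,y)$ is continuous in $(t,x,y)$ and of polynomial growth. On $(0,|I|)^2$ the generator $\cL_x+\cL_y$ is locally uniformly elliptic with locally Lipschitz coefficients. So the first boundary value problem on a small cylinder, with continuous data given by $\Psi_t$, has a classical solution (Friedman 1964, Chapter 3). By It\^o's formula this solution coincides with $\Psi_t$. Thus $\Psi_t$ is $C^{1,2}$ on $(0,\infty)\times(0,|I|)^2$, and there $\partial_t\Psi_t=(\cL_x+\cL_y)\Psi_t$.

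By the monotone coupling, $\Psi_t$ inherits from $\Psi$ its monotonicity and the sign of its mixed differences. In case (4) it inherits concavity by Lemma~\ref{l:concave}. In (ii), \eqref{eq:L1} and independence show that $|\partial_1\Psi_t|$, $|\partial_2\Psi_t|$ and $|\partial_1\partial_2\Psi_t|$ are at most $A_1e^{2Lt}$.

Next we construct a diffusion $(Z^1,Z^2)$ in $\mathbb D$. Its drift is $(b(x)-\sd/2,\ b(y)-\sd/2)$, and its covariance matrix is
\[
\begin{pmatrix}\sigma^2(x)&\sv\\ \sv&\sigma^2(y)\end{pmatrix},
\qquad\text{or, in case (4),}\qquad
\begin{pmatrix}\sigma^2(x)+\sv&0\\ 0&\sigma^2(y)+\sv\end{pmatrix}.
\]
The matrix is positive semidefinite in each case. Extend the coefficients to $\R^2$ by the nearest point projection onto $\mathbb D$. They are continuous, so a weak solution exists up to explosion (Ikeda and Watanabe 1981, Theorem IV.2.3). A negative coordinate has zero drift and zero variance. If $S:=Z^1+Z^2$ exceeds $|I|$, it has negative drift and zero variance. Hence the solution stays in $\mathbb D$. There $S$ has drift $b(S)$ and variance $\sigma^2(S)$. So $S$ is a solution of \eqref{eq:Y}, there is no explosion, and $\Psi_{t-r}(S_r,0)$, $r\le t$, is a martingale.

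The assertions are trivial if $xy=0$, so start $(Z^1,Z^2)$ in $(x,y)$ with $x,y>0$. Let $\tau$ be the first time at which a coordinate vanishes. Before $\tau$ both coordinates lie in $(0,|I|)$. Put
\[
\tau_\eps=(t-\eps)\wedge\inf\{r\colon Z^1_r\wedge Z^2_r\le\eps\text{ or }S_r\ge1/\eps\}.
\]
It\^o's formula gives
\begin{equation}\label{eq:key}
D_t(x,y)=\E D_{t-\tau_\eps}(Z^1_{\tau_\eps},Z^2_{\tau_\eps})+\E\int_0^{\tau_\eps}\Big[\frac{\sd}2(\partial_1+\partial_2)\Psi_{t-r}-\sv\,\partial_1\partial_2\Psi_{t-r}\Big](Z^1_r,Z^2_r)\,dr.
\end{equation}
In case (4), $\partial_1\partial_2$ is replaced by $(\partial_1^2+\partial_2^2)/2$. The function $D_r$ vanishes on both axes. By \eqref{eq:mom}, the first term in \eqref{eq:key} therefore converges to $\E[D_0(Z^1_t,Z^2_t);\tau>t]$ as $\eps\to0$. In (i) this limit and the integrand are non-negative, which proves the claim.

In (ii) the integrand is bounded in absolute value by $2\Lambda A_1e^{2Lt}Z^1_rZ^2_r$. Since $\sd\ge0$, the product $Z^1Z^2$ has drift at most $(2L+\Lambda)Z^1Z^2$. Hence $\E[Z^1_rZ^2_r]\le e^{(2L+\Lambda)r}xy$, and (ii) follows from \eqref{eq:key}.
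\end{proof}

\subsection{Test functions preserved by the forest}

Let $G$ be finite. We consider functions $\Phi(z,\xi)$ of a vector $z\in[0,\infty)^n$, which records past observations, and of a finite list $\xi$ of islands $(i,y)\in G\times I$. We always require that $\Phi$ is unchanged if the list is reordered or an island of mass zero is deleted. For fixed locations, $\Phi$ is a function of $z_1,\dots,z_n$ and of the masses. We require it to be continuous and of polynomial growth in these variables.

A second difference, with steps $\delta,\delta'\ge0$ in two of these variables, is called \emph{admissible} unless both steps are taken in the same mass. There is one exception. In case (a) of Theorem~\ref{thm:comp} without \eqref{eq:T}, which we call the concave case, all second differences are admissible. The \emph{splitting gain} of $\Phi$ is
\[
\Phi\big(z,\xi+(i,x)+(i,y)\big)-\Phi\big(z,\xi+(i,x+y)\big),\qquad(x,y)\in\mathbb D.
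\]

Under the hypotheses of Theorem~\ref{thm:comp}, let $\cC$ be the class of non-decreasing $\Phi$ with non-negative splitting gains whose admissible second differences are non-positive in case (a) and non-negative in case (b). In case (c) there is no condition on second differences.

Under the hypotheses of Theorem~\ref{thm:rate}, let $\cC(A_1,A_2)$ be the class of $\Phi$ which are $A_1$-Lipschitz in each variable, whose admissible second differences are bounded by $A_1\delta\delta'$, and whose splitting gains are bounded in absolute value by $A_2xy$.

Reproduction, migration and observation act by the operators
\begin{align*}
P_h\Phi(z,\xi)&=\E\,\Phi(z,\xi(h)),\\
M_h\Phi(z,\xi)&=\Phi\Big(z,\ \xi+\sum_{(j,y)\in\xi}\sum_{i\in G}(i,hm(j,i)y)\Big),\\
O_k\Phi(z,\xi)&=\Phi\big(z+\langle\xi,g_k\rangle e_k,\ \xi\big).
\end{align*}
Here $\xi(h)$ arises from $\xi$ by running independent copies of $Y$ for time $h\le1$.

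\begin{lemma}\label{l:class}
The operators $P_h$, $M_h$ and $O_k$ preserve $\cC$. They map $\cC(A_1,A_2)$ into
\[
\cC\big(e^{2Lh}A_1,\ e^{(4L+\Lambda)h}(A_2+2\Lambda A_1h)\big),\qquad
\cC\big((1+h)^2A_1,\ (1+h^2)A_2\big),\qquad
\cC\big((1+L_g)^2A_1,\ A_2+\Lambda A_1\big),
\]
respectively, where $L_g$ is a common Lipschitz constant of the $g_k(i,\cdot)$.
\end{lemma}

\begin{proof}
We begin with $P_h$. Give each island its own Brownian motion. A step $\delta$ in an initial mass causes a non-negative step of mean at most $e^{Lh}\delta$ in the final mass. The steps on distinct islands are independent. This proves the assertions on first and second differences. Two steps in the same mass occur only in the concave case, where Lemma~\ref{l:concave} applies. For the splitting gain, apply Lemma~\ref{l:split} to $\Psi(x,y)=\E\Phi(z,\xi(h)+(i,x)+(i,y))$.

For $M_h$ and $O_k$ we use that a second difference along two non-negative vectors is a sum of second differences along their coordinates.

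Under $M_h$, a step $\delta$ in a mass becomes a step in this island and in its daughters, of total size at most $(1+h)\delta$. Distinct islands have distinct daughters, so only admissible second differences occur. A splitting gain of $M_h\Phi$ at location $j$ is a sum of splitting gains of $\Phi$, one for the mother and one for each daughter. Their bounds add up to $A_2xy(1+h^2\sum_im(j,i)^2)$.

Under $O_k$, a step $\delta$ in a mass becomes this step together with a step in $z_k$ of size between $0$ and $L_g\delta$. Again only admissible second differences occur. In the concave case we also use that the step in $z_k$ is a non-increasing function of the mass, and that $\Phi$ is non-decreasing. Finally, splitting raises $z_k$ by $g_k(i,x)+g_k(i,y)-g_k(i,x+y)$. This quantity is non-negative by concavity, and it is at most $\Lambda xy$ under \eqref{eq:defect}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:comp} and \ref{thm:rate}}

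We start with an identity which serves both proofs. Let $G$ be finite, and let $F$ be continuous and of polynomial growth. Identify $x\in I^G$ with the list $((i,x_i))_{i\in G}$. Put $\Phi_{l_*}(z,\xi)=F(z)$ and define recursively
\[
\Phi_l'=\Big(\prod_{k\colon t_k=s_l}O_k\Big)\Phi_l,\qquad\Phi_{l-1}=P_{h_l}M_{h_l}\Phi_l'.
\]
Then $\Phi_0(0,x)=\E F(\bV^h)$. Let $z^l$ be the vector $\bX^h$ with the coordinates $k$ for which $t_k>s_l$ set to zero. Telescoping $\E\Phi_l(z^l,X^h_{s_l})$ and using the Markov property of $X^h$, we obtain
\begin{equation}\label{eq:tele}
\E F(\bV^h)-\E F(\bX^h)=\sum_l\E\Big[M_{h_l}\Phi_l'(z^{l-1},X^h_{s_l-})-\Phi_l'(z^{l-1},X^h_{s_l})\Big].
\end{equation}
Write $y=X^h_{s_l-}$. In the first term of the $l$-th summand, location $i$ carries islands of masses $y_i$ and $h_lm(j,i)y_j$, $j\in G$. The configuration $X^h_{s_l}$ arises from this list in two steps. First the masses at each location are reduced, if necessary, until their sum is at most $|I|$. Then the islands at each location are merged one at a time.

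\begin{proof}[Proof of Theorem \ref{thm:comp}]
We may assume that $F$ is continuous and of polynomial growth, for the following reasons. In case (b), $F$ is monotone and continuous in each variable, hence continuous. In case (c), the usual stochastic order is determined by bounded continuous non-decreasing functions (Kamae, Krengel and O'Brien 1977). In case (a), put $F_\eps(z)=\E F(\eps\Pi_1,\dots,\eps\Pi_n)$, where the $\Pi_k$ are independent Poisson variables with means $z_k/\eps$. The derivatives of $F_\eps$ are rescaled expected differences of $F$. So $F_\eps$ is Lipschitz, non-decreasing and directionally concave. Jensen's inequality in each variable gives $F(0)\le F_\eps\le F$. As $F$ is continuous on each open face of $[0,\infty)^n$, we have $F_\eps\to F$ pointwise. By Fatou's lemma it suffices to treat $F_\eps$.

Let $G$ be finite. Then $\Phi_{l_*}\in\cC$, and Lemma~\ref{l:class} shows that all $\Phi_l'$ belong to $\cC$. Neither reducing a mass nor merging two islands at one location increases a function in $\cC$. Thus \eqref{eq:tele} is non-negative. Let $h\to0$ and use Lemmas~\ref{l:Xh} and \ref{l:Vh}, together with the uniform integrability provided by \eqref{eq:mom}. This proves the theorem for finite $G$.

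For general $G$, restrict $m$ and $x$ to finite sets $G_0\uparrow G$. The restricted systems increase to $X$. The restricted forest consists of the islands whose ancestral line stays in $G_0$, so it increases to the full forest. The assertion follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $G$ be finite. We have $\Phi_{l_*}\in\cC(A,0)$ for some $A$ depending only on $F$. By Lemma~\ref{l:class}, all $\Phi_l'$ belong to one class $\cC(A_1,A_2)$ whose constants do not depend on the grid, on $G$ or on $m$. Merging islands of masses $y_1,\dots,y_p$ changes such a function by at most $A_2\sum_{k<k'}y_ky_{k'}$. So \eqref{eq:tele} is bounded in absolute value by
\[
A_1\E W^h+A_2\sum_l\E\Big[h_l\sum_{i,j}X^h_{s_l-}(j)m(j,i)X^h_{s_l-}(i)+h_l^2\,|X^h_{s_l-}|^2\Big].
\]
Letting $h\to0$ and using Lemmas~\ref{l:Xh} and \ref{l:Vh} and \eqref{eq:mom} gives the first inequality of the theorem. It extends to countable $G$ as in the previous proof, because $F$ is Lipschitz and $\bX$ and $\bV$ are integrable. The double sum is at most $|X_t|^2\sup m$, so the second inequality follows from \eqref{eq:mom}.
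\end{proof}

\section{Extinction and survival}\label{s:ext}

In this section $I=[0,\infty)$. The generator of $X$ is $\cA=\sum_i\big(\cL_{x_i}+(xm)(i)\partial_i\big)$. We apply it to functions built from elements of $\cD$. All series below converge absolutely on bounded subsets of $\ell^1$. It\^o's formula is justified by stopping when $|X|$ exceeds $N$ and approximating the series by finite sums.

For a locally Lipschitz function $\psi\ge0$ with $\psi(0)=0$ and $\int\psi\,d\nu<\infty$ put
\[
w_\psi(y)=\int_0^ys(z)\int_z^\infty\psi\,d\nu\,dz.
\]
Then $w_\psi\in\cD$ and $\cL w_\psi=-\psi$. For $\psi(y)=y$ we simply write $w$. Note that $w'>0$ and $w'(0)=R$.

\subsection{Extinction for arbitrary variance}

\begin{proof}[Proof of Theorem \ref{thm:ext}(i)]
First we show that $w$ is concave. The function $k(y)=-b(y)/y$ is non-decreasing, and $\cL w=-y$ reads
\[
w''(y)=\frac{2y}{\sigma^2(y)}\big(k(y)w'(y)-1\big).
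\]
If $k(y)\le0$, this is negative. If $k(y)>0$, then $z\le-b(z)/k(y)$ for all $z\ge y$. Since $b\,d\nu=d(1/s)$, it follows that $\int_y^\infty z\,\nu(dz)\le1/(k(y)s(y))$. This means $k(y)w'(y)\le1$. Hence $w''\le0$, and in particular $w'\le R\le1$.

Let $W(x)=\sum_iw(x_i)$. Then $\cA W\le(R-1)|x|\le0$. So $W(X_t)$ converges almost surely. Its martingale part is bounded below and therefore has finite quadratic variation, that is,
\begin{equation}\label{eq:QV}
\int_0^\infty\sum_i(\sigma w')^2(X_t(i))\,dt<\infty\quad\text{almost surely}.
\end{equation}
It suffices to prove that $\int_0^\infty|X_t|\,dt<\infty$ almost surely. Indeed, then $\liminf_t|X_t|=0$, so $W(X_t)\to0$. Since $w(y)\ge w(1)(y\wedge1)$, this implies $|X_t|\to0$. We will use that a continuous local martingale converges on the event that it is bounded from one side.

Suppose first that $w'(y_1)<R$ for some $y_1$. Choose a Lipschitz function $\psi\ge0$ with compact support in $(y_1,\infty)$ and $\int\psi\,d\nu=R$. Put $v=(1+\eps)w-\eps w_\psi$. On $[0,y_1]$ we have $w_\psi'=Rs\ge w'$, so $v'\le R$ there. Beyond $y_1$ we have $v'\le(1+\eps)w'(y_1)$. Moreover $w'_\psi$ has compact support. Hence $0\le v'\le R$ everywhere if $\eps>0$ is small. It\^o's formula gives
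\[
0\le\sum_iv(X_t(i))\le\sum_iv(x_i)-\eps\int_0^t|X_r|\,dr+\eps\int_0^t\sum_i\psi(X_r(i))\,dr+M_t
\]
with a continuous local martingale $M$. The second integral stays bounded by \eqref{eq:QV}, because $\psi\le C(\sigma w')^2$. So $M$ is bounded below and converges, and $\int_0^\infty|X_r|\,dr<\infty$.

Suppose now that $w'\equiv R$. Then $|X_t|=W(X_t)/R$ is almost surely bounded. The function $v(y)=\int_0^ys(z)\int_0^zu\,\nu(du)\,dz$ belongs to $\cD$ and satisfies $v'\ge0$ and $\cL v=y$. Thus
\[
\sum_iv(X_t(i))\ge\int_0^t|X_r|\,dr+M_t
\]
with a continuous local martingale $M$. The left-hand side is almost surely bounded. So $M$ is bounded above and converges, and again $\int_0^\infty|X_r|\,dr<\infty$.
\end{proof}

\subsection{A Lyapunov function for survival}

The additive function $\sum_iv(x_i)$ increases on average only while the population is sparse. We therefore discount the mass in crowded regions, with weights chosen by a variational principle.

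\begin{lemma}\label{l:surv}
Let $m$ be stochastic. Suppose that $v\in\cD$ has a bounded derivative and that
\[
v'\ge r_1(1-\alpha v)^+,\qquad\cL v(y)\ge-r_2y,\qquad(\sigma v')^2(y)\le\alpha'y
\]
for some positive constants $r_1,r_2,\alpha,\alpha'$. If $\alpha\alpha'\,\Gamma(m)<r_1-r_2$, then the system survives.
\end{lemma}

\begin{proof}
Choose $H$ as in the definition of $\Gamma(m)$ such that
\[
\delta:=r_1-r_2-\alpha\alpha'\sup_iH(i,i)>0.
\]
Write $v_i=v(x_i)$ and $\theta=2\delta/\alpha'$. For $a\in[0,1]^G$ define
\[
\Phi_a(x)=\sum_iv_i(2a_i-a_i^2)-\alpha\sum_{i,j}H(i,j)a_ia_jv_iv_j,\qquad
f_a=e^{-\theta\Phi_a},\qquad f=\inf_af_a.
\]
We show that $f(X_t)$ is a supermartingale.

\emph{Step 1: the optimal weights.} Fix $x$. The map $a\mapsto\Phi_a(x)$ is continuous in the product topology, so it has a maximizer $a$. Put
\[
h_i=1-\alpha\sum_jH(i,j)a_jv_j\le1.
\]
Since $H$ is symmetric, $\partial\Phi_a/\partial a_i=2v_i(h_i-a_i)$. Hence $a_i=h_i^+$ whenever $v_i>0$. If $v_i=0$, we may redefine $a_i=h_i^+$ without changing $\Phi_a(x)$ or $h$.

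As $m$ is stochastic and $H\ge m+mH$, we have
\[
h_j\le\sum_im(j,i)(h_i-\alpha a_iv_i)\le\sum_im(j,i)a_i\pi_i,\qquad\pi_i:=(1-\alpha v_i)^+\in[0,1].
\]
The right-hand side is non-negative, so it also bounds $a_j=h_j^+$. Using $a_i^2\ge2a_ja_i-a_j^2$, we obtain
\begin{equation}\label{eq:jensen}
\sum_im(j,i)a_i^2v'(x_i)\ge r_1\sum_im(j,i)\big(2a_ja_i\pi_i-a_j^2\big)\ge r_1a_j^2.
\end{equation}

\emph{Step 2: the generator.} Keep this $a$ fixed. At the point $x$ we have
\[
\frac{\partial\Phi_a}{\partial v_i}=2a_ih_i-a_i^2=a_i^2,\qquad\frac{\partial^2\Phi_a}{\partial v_i^2}=-2\alpha H(i,i)a_i^2.
\]
Together with \eqref{eq:jensen} this gives
\[
\cA\Phi_a(x)=\sum_ia_i^2\Big[\cL v(x_i)+v'(x_i)(xm)(i)-\alpha H(i,i)(\sigma v')^2(x_i)\Big]\ge\delta\sum_ja_j^2x_j.
\]
Moreover $\sum_i\sigma^2(x_i)(\partial_i\Phi_a(x))^2\le\alpha'\sum_ia_i^2x_i$. By the choice of $\theta$, it follows that $\cA f_a(x)\le0$. So for every $x$ there is an $a$ with $f_a(x)=f(x)$ and $\cA f_a(x)\le0$.

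\emph{Step 3: the supermartingale property.} On $\{|x|\le N\}$, the functions $f_a$ and $\cA f_a$ have a bounded modulus of continuity $\omega$ for the $\ell^1$-norm which does not depend on $a$. This holds because $H$ is bounded, $v$, $\cL v$ and $\sigma^2$ are Lipschitz on $[0,N]$ and vanish at $0$, and $v'$ is uniformly continuous on $[0,N]$. Let $\tau$ be the exit time from $\{|x|<N\}$. With $a$ as in Step 2,
\[
\E^xf(X_{\eps\wedge\tau})\le\E^xf_a(X_{\eps\wedge\tau})\le f(x)+\E^x\int_0^{\eps\wedge\tau}\omega(|X_r-x|)\,dr.
\]
The two outer terms do not involve $a$. Iterating with the Markov property for $\eps=t/k$ yields
\[
\E^xf(X_{t\wedge\tau})\le f(x)+\E^x\int_0^{t\wedge\tau}\omega\big(|X_r-X_{\eps\lfloor r/\eps\rfloor}|\big)\,dr.
\]
The last term vanishes as $k\to\infty$ by path continuity. We have $f\le f_0=1$, so we may let $N\to\infty$ and obtain $\E^xf(X_t)\le f(x)$. Thus $f(X_t)$ is a bounded supermartingale and converges almost surely.

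\emph{Step 4: conclusion.} Since $H\ge0$, we have $f(x)\ge\exp(-\theta\|v'\|_\infty|x|)$. So the limit of $f(X_t)$ equals $1$ on the event $\{\liminf_t|X_t|=0\}$, and this event has probability at most $f(x)$. If $x_i>0$, then $v_i>0$ and $\Phi_{\eps e_i}(x)>0$ for small $\eps$. Hence $f(x)<1$ for $x\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}(ii)]
Choose a compactly supported Lipschitz function $\psi$ with $0\le\psi(y)\le y$ and $R':=\int\psi\,d\nu>1$. Put $v=w_\psi/R'$ and $r_2=1/R'$, and fix $r_1\in(r_2,1)$. Then $\cL v\ge-r_2y$. The derivative $v'$ is continuous, non-negative and compactly supported, so $(\sigma v')^2\le\alpha'y$ for some $\alpha'$. Since $v'(0)=1$, there is a $y_0>0$ with $v'\ge r_1$ on $[0,y_0]$. Then $v'\ge r_1(1-\alpha v)^+$ for $\alpha=1/v(y_0)$. Lemma~\ref{l:surv} gives the assertion with $\eps=(r_1-r_2)/(\alpha\alpha')$.
\end{proof}

\subsection{The critical capacity of logistic branching}

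\begin{proof}[Proof of Theorem \ref{thm:log}]
Capacities $K\le\bar K$ are covered by Theorem~\ref{thm:ext}(i), and the system is monotone in $K$. So let $K\in[\bar K,\bar K+1]$. All constants below depend only on $\beta$ and $\gamma$. A substitution shows that
\[
w'(y)=\int_0^\infty e^{-\gamma yz}\exp\Big((\gamma K-1)z-\frac{\gamma\beta}2z^2\Big)dz.
\]
Put $u(y)=1-e^{-y}$. The formula for $w'$ and \eqref{eq:RK} yield positive constants $c_0$ and $C_0$ such that
\begin{equation}\label{eq:west}
c_0u\le R-w'\le C_0u,\qquad w\ge c_0u,\qquad c_0(K-\bar K)\le R-1\le C_0(K-\bar K).
\end{equation}

For (ii), apply Lemma~\ref{l:surv} with $v=w/R$, $r_1=1$, $r_2=1/R$, $\alpha=C_0/c_0$ and $\alpha'=2\beta$. The system survives if $2\alpha\beta\,\Gamma(m)<1-1/R$. By \eqref{eq:west}, this holds for $K=\bar K+C\,\Gamma(m)$ if $C$ is large enough and $C\,\Gamma(m)\le1$.

For (i), we correct $W(x)=\sum_iw(x_i)$ by terms which record the collisions of emigrants. Write $u_i=u(x_i)$ and $q=q(m)$, and define
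\[
S_1=\sum_{j,i}m(j,i)x_ju_i,\qquad S_2=\sum_jx_ju_j.
\]
By \eqref{eq:west},
\begin{equation}\label{eq:g1}
\cA W\le(R-1)|x|-c_0S_1.
\end{equation}
We have $\cL u(y)=e^{-y}(b(y)-\beta y)\ge-C_1u(y)$ with $C_1=1+\beta+2\gamma$. Hence $\cA u_i\ge-C_1u_i+(1-u_i)m(j,i)x_j$ for every $j$. Put $C_2=2C_1+4\beta+1$. For all $i$ and $j$, including $i=j$, we get from $u_j\le x_j\wedge1$ that
\[
\cA(u_ju_i)\ge u_j\,\cA u_i+u_i\,\cA u_j\ge m(j,i)x_ju_j-C_2x_ju_i.
\]
Keeping the second order term gives
\[
\cA(u_j^2)\ge-2C_1u_j^2+2\beta x_j(1-u_j)^2\ge2\beta x_j-C_2x_ju_j.
\]
Summation yields
\begin{equation}\label{eq:g2}
\cA\sum_{j,i}m(j,i)u_ju_i\ge qS_2-C_2S_1,\qquad\cA\sum_ju_j^2\ge2\beta|x|-C_2S_2.
\end{equation}

Now let $\theta=c_0/(4C_2)$ and
\[
U=W-\theta\sum_{j,i}m(j,i)u_ju_i-\frac{\theta q}{C_2}\sum_ju_j^2.
\]
Both sums are at most $\sum_ju_j\le W/c_0$, so $W/2\le U\le W$. By \eqref{eq:g1} and \eqref{eq:g2},
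\[
\cA U\le\Big(R-1-\frac{2\beta\theta q}{C_2}\Big)|x|.
\]
Let $c=\min\{1,\beta\theta/(C_0C_2)\}$ and suppose that $\bar K<K\le\bar K+cq$. Then the bracket is negative by \eqref{eq:west}. So $U(X_t)$ converges almost surely and $\E\int_0^\infty|X_t|\,dt<\infty$. As $U\le R|x|$, the limit of $U(X_t)$ is zero. Thus $W(X_t)\to0$, and therefore $|X_t|\to0$ almost surely.
\end{proof}

\end{document}
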